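# When does screening help principal components? The exact forecasting risk of supervised principal components with weak factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supervised principal components screen a large panel of predictors against a target and extract factors from the survivors. Existing theory assumes a signal strong enough for the factors to be estimated consistently. This paper determines the limiting out-of-sample (OOS) risk of the method when the factors are weak, the $t$-statistics are of order one, and the number of predictors $N$ is proportional to the sample size $T$. The formula covers any fixed numbers of factors and components and a general class of screening weights, under independent Gaussian idiosyncratic errors. With one factor, it implies that thresholding extracts predictive information from every weak factor correlated with the target if and only if $\lim N/T\ge c_*\approx0.87$. Above the same constant, thresholding can create a spurious factor from pure noise. We also show that scaled principal components have a limiting OOS $R^2$ of zero throughout this regime.

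## 1 Introduction

Forecasters often discard the predictors with small marginal $t$-statistics before extracting principal components. The procedure is known as supervised principal components in statistics (Bair et al., 2006) and as forecasting with targeted predictors in econometrics (Bai and Ng, 2008). Scaled principal components (Huang et al., 2022) replace selection by a continuous weight. These methods are meant for panels in which ordinary principal components fail because the factors are weak. Two questions then arise: (A) what is their OOS risk when screening cannot separate relevant from irrelevant predictors, and (B) how weak a factor can they exploit?

The available theory does not answer these questions. Bair et al. (2006), Huang et al. (2022) and Giglio et al. (2023) give conditions for consistency, which is not attainable in the bounded-eigenvalue regime of Onatski (2012). Ordinary principal components have a well-known phase transition in that regime (Baik et al., 2005; Paul, 2007), and their regression risk is also known (Green and Romanov, 2024). Those results concern a panel chosen independently of the target. Jin et al. (2017) study principal components after unsupervised screening, with very sparse signals. With supervised screening, the retained noise is aligned with the target, as in Freedman (1983). Under weak factors, this alignment has the same order as the signal.

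We make three contributions. First, we answer (A) with an exact formula for the limiting OOS $R^2$. The formula applies to the feasible procedure, with estimated variances, and has a closed form for hard thresholding. Second, we answer (B) for hard thresholding with one factor. If $\lim N/T\ge c_*$, a single threshold gives a forecast positively correlated with the target, however weak the factor. If $\lim N/T<c_*$, sufficiently weak factors defeat every fixed threshold. Third, we characterize when some admissible weight produces a separated eigenvalue, and we show that the unbounded weights of scaled principal components always fail.

The closest mathematical work concerns spectral estimators for single-index models (Lu and Li, 2020; Mondelli and Montanari, 2019) and multi-index models (Defilippis et al., 2025; Kovačević et al., 2025). Once the roles of predictors and observations are exchanged, our weighted Gram matrix is of the type studied there. Our eigenvalue equation, eigenvector overlaps and optimization over weights are therefore adaptations of their results. To our knowledge, the OOS risk and its consequences are new. The risk requires the norm of the fitted coefficient vector and its alignment with the loadings. We obtain both by leaving one predictor out of a Ridge-type fit with a complex penalty.

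Section 2 presents the model and the procedure. Section 3 states the results, Section 4 evaluates them in two examples, and Section 5 concludes. All proofs are in the Appendix.

## 2 Methodology

### 2.1 The forecasting model

We observe a target $y_t$ and predictors
$$
x_{tj}=\sigma_j\big(T^{-1/2}\ell_j'f_t+\varepsilon_{tj}\big),\qquad t=1,\dots,T,\quad j=1,\dots,N. \tag{2.1}
$$
The factors $f_t\in\mathbb R^K$ are latent, with $K$ fixed. The loadings $\ell_j$ and the scales $\sigma_j>0$ are nonrandom and unknown. Let $X$ be the $T\times N$ matrix of predictors, with columns $X_j$. Let $y$, $F$ and $L$ have rows $y_t$, $f_t'$ and $\ell_j'$.

**Assumption 1.**

*(i) The $\varepsilon_{tj}$ are i.i.d. $\mathcal N(0,1)$ and independent of $(F,y)$.*

*(ii) $F'F/T\to I_K$, $F'y/T\to b$ and $y'y/T\to1$ in probability.*

*(iii) $N/T\to c\in(0,\infty)$. The $\ell_j$ are uniformly bounded, and their empirical distribution converges weakly to the law of a random vector $\ell$.*

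*(iv) The observation $(x_0,y_0)$ to be forecast is independent of the sample and satisfies (2.1) and (i), with $\mathbf E f_0f_0'=I_K$, $\mathbf E f_0y_0=b$ and $\mathbf E y_0^2=1$.*

Part (ii) allows the factors and the target to be serially dependent and non-Gaussian. It implies $\|b\|\le1$. Part (iii) keeps the eigenvalues of $L'L/T$ bounded, which is the sense in which the factors are weak. The law of $\ell$ may have an atom at zero.

The procedure has two steps.

### 2.2 Step 1: screening

For each predictor, compute
$$
z_j=\frac{X_j'y}{\|y\|},\qquad t_j=\frac{z_j\sqrt{T-1}}{(\|X_j\|^2-z_j^2)^{1/2}},\qquad w_j=\frac{w(t_j)}{\|X_j\|^2/T}.
$$
Here $t_j$ is the $t$-statistic in the regression of $y$ on $X_j$, and the denominator of $w_j$ standardizes the predictor. Let $W=\operatorname{diag}(w_1,\dots,w_N)$.

**Assumption 2.** *The function $w:\mathbb R\to[0,1]$ is Borel and continuous almost everywhere, and equals $1$ on a set of positive Lebesgue measure.*

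Hard thresholding corresponds to $w(t)=1\{|t|>\lambda\}$, and ordinary principal components to $w\equiv1$. The truncated scaling $w(t)=\min(t^2/\lambda^2,1)$ is also covered.

### 2.3 Step 2: principal component regression

Let $\hat\mu_1\ge\hat\mu_2\ge\cdots$ be the eigenvalues of $S=XWX'/T$, with orthonormal eigenvectors $v_k$. Regressing $y$ on the first $m$ components, with $m$ fixed, gives the forecast $x_0'\hat\beta$, where
$$
\hat\beta=\sum_{k=1}^m\frac{WX'v_k\,v_k'y}{T\hat\mu_k}. \tag{2.2}
$$
We measure the fit by
$$
R^2_{\rm in}=\sum_{k=1}^m\frac{(v_k'y)^2}{\|y\|^2},\qquad R^2_{\rm out}=1-\mathbf E\big[(y_0-x_0'\hat\beta)^2\mid X,y\big].
$$
The forecast is invariant to the scales $\sigma_j$, so we set $\sigma_j=1$ from now on. With $\hat\pi=L'\hat\beta/\sqrt T$, Assumption 1(iv) gives
$$
R^2_{\rm out}=2b'\hat\pi-\|\hat\pi\|^2-\|\hat\beta\|^2. \tag{2.3}
$$

## 3 Theoretical Properties

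### 3.1 In-sample and out-of-sample fit

The limits are expressed through a single random vector in $\mathbb R^{K+1}$, with coordinates indexed by $0,\dots,K$:
$$
a=B\ell+g,\qquad B=\begin{pmatrix}b'\\(I_K-bb')^{1/2}\end{pmatrix},
$$
where $g\sim\mathcal N(0,I_{K+1})$ is independent of $\ell$. Its first coordinate $z=b'\ell+g_0$ is the limiting $t$-statistic of a randomly chosen predictor. For $0<s<1$, define
$$
h_s=\frac{s\,w(z)}{1-s\,w(z)},\qquad \psi(s)=\frac{1+c\,\mathbf E h_s}{s},\qquad Q(s)=\frac{c\,\mathbf E[h_saa']}{s}.
$$
Differentiation, denoted by a dot, gives
$$
\dot\psi(s)=-\frac{1-c\,\mathbf E h_s^2}{s^2},\qquad \dot Q(s)=\frac{c\,\mathbf E[h_s^2aa']}{s^2}\succ0. \tag{3.1}
$$
By Assumption 2, there is a unique $s_*\in(0,1)$ with $c\,\mathbf E h_{s_*}^2=1$. On $(0,s_*]$, the function $\psi$ decreases from $\infty$ to $\mu_*:=\psi(s_*)$.

Let $q_1(s)\ge\dots\ge q_{K+1}(s)$ be the eigenvalues of $Q(s)$, and set
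$$
r=\#\{k:\ q_k(s_*)>\mu_*\}.
$$
For each $k\le r$, (3.1) shows that $q_k(s)=\psi(s)$ has a unique root $s_k\in(0,s_*)$. Put $\mu_k=\psi(s_k)$.

**Assumption 3.** *The roots $s_k$ with $k\le\min(r,m+1)$ are distinct.*

This only excludes ties among the relevant separated eigenvalues. Let $n=\min(m,r)$. For $k\le n$, write $h_k=h_{s_k}$, let $d_k$ be a unit eigenvector of $Q(s_k)$ for the eigenvalue $\mu_k$, and define
$$
\omega_k=\frac{1-c\,\mathbf E h_k^2}{1-c\,\mathbf E h_k^2+c\,\mathbf E[h_k^2(a'd_k)^2]},\qquad p_k=\frac{\omega_kd_{k0}}{1+c\,\mathbf E h_k}.
$$

**Theorem 3.1 (Exact risk).** *Under Assumptions 1–3, the following limits hold in probability, with empty sums equal to zero.*

*(i) $\hat\mu_k\to\mu_k$ for $k\le n$, and $\hat\mu_k\to\mu_*$ for $n<k\le m$.*

*(ii) $R^2_{\rm in}\to\sum_{k\le n}\omega_kd_{k0}^2$.*

*(iii) $\hat\pi\to\pi$ and $\|\hat\beta\|^2\to\tau$, where*
$$
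\pi=c\sum_{k\le n}p_k\,\mathbf E[h_k\,(a'd_k)\,\ell],
$$
$$
\tau=c\sum_{k,l\le n}p_kp_l\,\mathbf E\Big[h_kh_l\Big\{(a'd_k)(a'd_l)-d_k'd_l+\frac{1\{k=l\}}{\omega_k}\Big\}\Big].
$$
*Consequently, $R^2_{\rm out}\to2b'\pi-\|\pi\|^2-\tau$.*

Only the $r$ components whose eigenvalues separate from the bulk contribute to the limit. The theorem also describes the effect of shrinking the forecast. Multiplying $\hat\beta$ by a constant $\vartheta$ gives the limit $2\vartheta b'\pi-\vartheta^2(\|\pi\|^2+\tau)$. If $b'\pi\ne0$, its maximum over $\vartheta$ is $(b'\pi)^2/(\|\pi\|^2+\tau)>0$.

**Corollary 3.1 (Hard thresholding).** *Let $w(t)=1\{|t|>\lambda\}$, and define*
$$
\kappa=c\,P(|z|>\lambda),\qquad D=c\,\mathbf E\big[(aa'-I)1\{|z|>\lambda\}\big].
$$
*Let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues of $D$. Then $r=\#\{k:\theta_k>\sqrt\kappa\}$. Under the assumptions of Theorem 3.1, the $d_k$ are the corresponding eigenvectors of $D$, and*
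$$
\mu_k=\frac{(1+\theta_k)(\theta_k+\kappa)}{\theta_k},\qquad \omega_k=\frac{\theta_k^2-\kappa}{\theta_k(1+\theta_k)},
$$
$$
\pi=\sum_{k\le n}\frac{c\,\omega_kd_{k0}}{\theta_k+\kappa}\,\mathbf E\big[(a'd_k)\,\ell\,1\{|z|>\lambda\}\big],\qquad \tau=\sum_{k\le n}\frac{\omega_kd_{k0}^2}{\mu_k}.
$$

For $K=1$ and $\lambda=0$, the condition $r\ge1$ becomes the classical condition $c(\mathbf E\ell^2)^2>1$.

The corollary also quantifies overfitting. Let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail. If the panel is pure noise, then $\theta_1=2c\lambda\phi(\lambda)$ and $\kappa=2c\bar\Phi(\lambda)$. For $\lambda>0$ we get
$$
R^2_{\rm in}\to\frac{(\theta_1^2-\kappa)_+}{\theta_1(1+\theta_1)},\qquad R^2_{\rm out}\to-\frac{(\theta_1^2-\kappa)_+}{(1+\theta_1)^2(\theta_1+\kappa)}. \tag{3.2}
$$

### 3.2 When screening recovers a weak factor

Define
$$
c_*=\min_{\lambda>0}\frac{\bar\Phi(\lambda)}{2\lambda^2\phi(\lambda)^2}.
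$$
The ratio diverges at $0$ and at $\infty$, so the minimum is attained at some $\lambda_*$. Numerically, $c_*\approx0.87$ and $\lambda_*\approx1.64$, which is close to the critical value of a two-sided test at the 10% level.

**Theorem 3.2 (Critical panel width).** *Let Assumption 1 hold with $K=1$, and consider hard thresholding.*

*(i) Suppose that $c\ge c_*$, and take $\lambda=\lambda_*$ and $m=1$. Then $b\hat\pi$ converges in probability to a strictly positive limit whenever $b\neq0$ and $P(\ell\ne0)>0$.*

*(ii) Suppose that $c<c_*$. There is a $\delta>0$, depending only on $c$, such that if $|\ell|\le\delta$ almost surely, then $\|\hat\beta\|\to0$ and $R^2_{\rm out}\to0$ in probability for every fixed $\lambda\ge0$ and $m$.*

In case (i), a suitably rescaled forecast has a positive limiting OOS $R^2$ for arbitrarily weak factors. Rescaling matters because the least squares forecast can overfit. Indeed, by (3.2), $c>c_*$ is exactly the condition under which some threshold creates a separated eigenvalue from noise. When a weak factor is present, the corresponding component carries part of its signal.

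The next result describes what other weights can achieve. For a unit vector $d$, let $M_d(z)=\mathbf E[(a'd)^2\mid z]-1$.

**Theorem 3.3 (General weights).** *Some weight satisfying Assumption 2 has $r\ge1$ if and only if*
$$
c\,\sup_{\|d\|=1}\mathbf E\big[M_d(z)_+^2\big]>1.
$$
*If this condition fails, then under Assumption 1, $R^2_{\rm out}\to0$ in probability for every such weight and every fixed $m$.*

The boundedness of $w$ cannot be dropped from Theorem 3.1. Scaled principal components multiply each standardized predictor by its regression slope. Up to a common factor, which does not affect (2.2), this amounts to taking $w_j=z_j^2/(\|X_j\|^2/T)^2$.

**Proposition 3.4 (Scaled principal components).** *Let Assumption 1 hold, and use either these weights or $w(t)=t^2$. Then, for every fixed $m$, $\|\hat\beta\|=O_p(1/\log N)$ and $R^2_{\rm out}\to0$ in probability.*

This holds even when the factors are strong enough for ordinary principal components to succeed.

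## 4 Numerical illustration

The figures in this section are evaluations of the limits above, not simulations. The table gives (3.2) for a pure-noise panel screened at $\lambda=1.645$.

| $c$ | 0.5 | 1 | 2 | 5 |
|---|---|---|---|---|
| limit of $R^2_{\rm in}$ | 0 | 0.03 | 0.23 | 0.52 |
| limit of $R^2_{\rm out}$ | 0 | −0.02 | −0.11 | −0.15 |

For an example with signal, take $K=1$, $b=1$ and $c=2$. Let $\ell=3$ with probability $0.05$ and $\ell=0$ otherwise. Since $c(\mathbf E\ell^2)^2=0.405<1$, ordinary principal components have a limiting OOS $R^2$ of zero. With $\lambda=1.96$, Corollary 3.1 gives $\theta_1\approx1.316$, $\kappa\approx0.180$, $\pi\approx0.284$ and $\tau\approx0.193$. The limiting OOS $R^2$ is then about $0.29$.

## 5 Conclusions

We have determined the limiting OOS risk of supervised principal components under weak factors. In sufficiently wide panels, screening removes the phase transition of ordinary principal components. The same mechanism creates spurious factors, so neither a separated eigenvalue nor a good in-sample fit after screening is evidence of predictability. Our proofs rely on independent Gaussian idiosyncratic errors. We do not treat dependent or non-Gaussian errors, or the data-driven choice of the weight and of the shrinkage factor.

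## A Appendix

Limits of random quantities are in probability unless stated otherwise. A prime denotes transposition without conjugation, and $\lambda_k(\cdot)$ denotes the $k$-th largest eigenvalue.

### A.1 Preliminary reductions

By passing to almost surely convergent subsequences in Assumption 1(ii) and conditioning, we may treat $(F,y)$ as deterministic. Put $b_T=F'y/(\sqrt T\|y\|)$ and $\Omega_T=F'F/T-b_Tb_T'$. The polar decomposition gives
$$
F/\sqrt T=(y/\|y\|)\,b_T'+U\Omega_T^{1/2},
$$
where $U$ has $K$ orthonormal columns orthogonal to $y$.

A common rotation of $y$ and of the columns of $X$ changes neither $W$ nor $\hat\beta$. We may therefore assume that $y=\|y\|e_0$, where $e_0$ is the first coordinate vector, and that
$$
X_j=\begin{pmatrix}a_j\\ \gamma_j\end{pmatrix},\qquad a_j\sim\mathcal N(B_T\ell_j,I_{K+1}),\qquad \gamma_j\sim\mathcal N(0,I_{T-K-1}).
$$
All these vectors are independent, $B_T\to B$, and $z_j$ is the first coordinate of $a_j$. Let $J$ consist of the first $K+1$ columns of $I_T$, so that $a_j=J'X_j$. With probability tending to one, $\|X\|/\sqrt T$, $\|W\|$ and $\|S\|$ are bounded by a constant.

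Let $\chi(\ell,a)$ be a polynomial multiplied by a bounded Borel function of the first coordinate of $a$. By Gaussian smoothing, $\mathbf E\chi(\ell_j,a_j)$ is continuous in $(\ell_j,B_T\ell_j)$. Hence
$$
\frac1T\sum_j\mathbf E\chi(\ell_j,a_j)\to c\,\mathbf E\chi(\ell,a). \tag{A.1}
$$
By independence, the same limit holds without the expectations on the left.

Gaussian and chi-square tail bounds give $\max_j|t_j-z_j|\to0$ and $\max_j|\,\|X_j\|^2/T-1|\to0$. Let $w^\delta(x)$ and $w_\delta(x)$ be the supremum and infimum of $w$ on $(x-\delta,x+\delta)$. The densities of the $z_j$ have a common integrable envelope. Almost everywhere continuity of $w$ therefore yields
$$
\lim_{\delta\to0}\ \sup_{T,j}\ \mathbf E[w^\delta(z_j)-w_\delta(z_j)]=0. \tag{A.2}
$$
Each fixed moment of $T/\|X_j\|^2$ is bounded for large $T$. Thus, for every $q<\infty$,
$$
\max_j\mathbf E|w_j-w(z_j)|^q\to0. \tag{A.3}
$$

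### A.2 The noise block

Let $S_0=T^{-1}\sum_jw_j\gamma_j\gamma_j'$ be the lower right block of $S$.

**Lemma A.1.** *The empirical spectral distribution of $S_0$ converges to a law $\nu$ whose transform $s(\zeta)=\int(\zeta-x)^{-1}\nu(dx)$ satisfies*
$$
\zeta=\frac1{s(\zeta)}+c\,\mathbf E\frac{w(z)}{1-s(\zeta)w(z)},\qquad \zeta\notin\mathbb R. \tag{A.4}
$$
*For every fixed $k$, $\lambda_k(S_0)\to\mu_*$. On $(\mu_*,\infty)$, the function $s(\cdot)$ is the inverse of the restriction of $\psi$ to $(0,s_*)$.*

*Proof.* Silverstein and Bai (1995) prove the first assertion for weights that are independent of the $\gamma_j$ and whose empirical law converges to that of $w(z)$. This applies to the weights $w(z_j)$. By (A.3), replacing them by $w_j$ changes the matrix by $o_p(T)$ in trace norm, which does not affect the limit.

We bound the largest eigenvalue by the comparison argument of Gordon (1985). Let $\Gamma$ have columns $\gamma_j$, and condition on $V=\operatorname{diag}(w^\delta(z_j))$. For unit vectors $u,v$, put $x=V^{1/2}v$. Compare the Gaussian processes $u'\Gamma x$ and $\|x\|\,g_1'u+g_2'x$, where $g_1,g_2$ are independent standard Gaussian vectors. The increment variance of the second exceeds that of the first by
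$$
(\|x\|-\|\tilde x\|)^2+2(1-u'\tilde u)(\|x\|\|\tilde x\|-x'\tilde x)\ge0.
$$
Since $s_*v'Vv+v'(I-s_*V)v=1$, the Cauchy–Schwarz inequality bounds the second process by
$$
\big\{\|g_1\|^2/s_*+g_2'V(I-s_*V)^{-1}g_2\big\}^{1/2}.
$$
The Sudakov–Fernique inequality then gives
$$
\mathbf E\big[\|\Gamma V^{1/2}\|\mid V\big]\le\big\{T/s_*+\operatorname{tr}V(I-s_*V)^{-1}\big\}^{1/2}.
$$
The norm is $1$-Lipschitz in $\Gamma$, so its conditional variance is at most one. With probability tending to one, $S_0\preceq(1+\delta)\Gamma V\Gamma'/T$. Using (A.1) and (A.2) and letting $\delta\to0$, we obtain $\lambda_1(S_0)\le\mu_*+o_p(1)$.

It follows that $\nu$ is supported in $[0,\mu_*]$. By (A.4), $s(\zeta)=\psi^{-1}(\zeta)$ for large real $\zeta$. Both functions are real analytic on $(\mu_*,\infty)$, so they agree there. Since $\dot\psi(s_*)=0$, the derivative of $s(\zeta)$ is unbounded as $\zeta\downarrow\mu_*$. Hence $\mu_*$ belongs to the support of $\nu$, and $\lambda_k(S_0)\ge\mu_*-o_p(1)$ for fixed $k$. ∎

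### A.3 Leaving one predictor out

For nonreal $\zeta$, define
$$
G(\zeta)=(\zeta I-S)^{-1},\qquad \beta(\zeta)=\frac{WX'G(\zeta)e_0}{\sqrt T},\qquad \rho_\zeta(x)=\frac{w(x)}{1-s(\zeta)w(x)}.
$$
The function $\rho_\zeta$ is bounded because $s(\zeta)$ is not real. Inside expectations over $(\ell,a)$, it is evaluated at $z$.

**Lemma A.2.** *For distinct nonreal $\zeta$ and $\tilde\zeta$,*
$$
J'G(\zeta)J\to H(\zeta):=\big(\zeta I-c\,\mathbf E[\rho_\zeta aa']\big)^{-1}. \tag{A.5}
$$
*Moreover, with $u=H(\zeta)e_0$ and $\tilde u=H(\tilde\zeta)e_0$,*
$$
L'\beta(\zeta)/\sqrt T\to c\,\mathbf E[\rho_\zeta\,(a'u)\,\ell], \tag{A.6}
$$
$$
\beta(\zeta)'\beta(\tilde\zeta)\to c\,\mathbf E\Big[\rho_\zeta\rho_{\tilde\zeta}\Big\{(a'u)(a'\tilde u)-u'\tilde u+\frac{\tilde u_0-u_0}{\zeta-\tilde\zeta}\Big\}\Big]. \tag{A.7}
$$

*Proof.* In this proof, $O(\cdot)$ and $o(\cdot)$ hold in every $L^q$, uniformly in the column indices. Let $G_j$ and $G_{jl}$ be the resolvents with column $j$, or columns $j$ and $l$, removed. All resolvents have norm at most $1/|\operatorname{Im}\zeta|$. Since $w_j$ depends only on $X_j$, the matrix $G_j$ is independent of $X_j$.

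*Step 1: removing a column.* The Sherman–Morrison formula gives
$$
G-G_j=\frac{\alpha_j}{T}G_jX_jX_j'G_j,\qquad w_jGX_j=\alpha_jG_jX_j, \tag{A.8}
$$
where
$$
\alpha_j=\frac{w_j}{1-w_jX_j'G_jX_j/T}=w_j+\frac{w_j^2X_j'GX_j}{T}.
$$
As $w_j\|X_j\|^2\le T$, the last expression shows that $\alpha_j=O(1)$.

Given $G_j$, the form $X_j'G_jX_j/T$ has mean $\operatorname{tr}G_j/T+O(1/T)$ and variance $O(1/T)$. The matrix defining $G_j$ differs from $S_0$, padded with zeros, by a matrix of bounded rank. Lemma A.1 thus gives $\operatorname{tr}G_j/T=s(\zeta)+o(1)$. Together with (A.3), this yields
$$
\alpha_j=\rho_\zeta(z_j)+o(1). \tag{A.9}
$$

*Step 2: proof of (A.5).* By independence, $J'G_jX_j=O(1)$, so (A.8) gives $J'(G-G_j)J=O(1/T)$. By the Efron–Stein inequality, the entries of $J'GJ$ have variance $O(1/T)$.

Let $H_T=\mathbf E[J'GJ]$. From $(\zeta I-S)G=I$, (A.8) and (A.9),
$$
\zeta H_T-I=\frac1T\sum_j\mathbf E[\rho_\zeta(z_j)a_jX_j']\,\mathbf E[G_jJ]+o(1)=c\,\mathbf E[\rho_\zeta aa']\,H_T+o(1).
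$$
The last equality uses (A.1) and the fact that $\gamma_j$ is centered and independent of $a_j$. Hence the inverse in (A.5) exists and $H_T\to H(\zeta)$.

*Step 3: proof of (A.6) and (A.7).* Put $m_j(\zeta)=\sqrt T\beta_j(\zeta)=\alpha_jX_j'G_je_0$. For $l\ne j$, we have $X_j'G_{jl}X_l=O(\sqrt T)$. A second use of (A.8) therefore gives
$$
m_j(\zeta)=\rho_\zeta(z_j)\,X_j'G_{jl}(\zeta)e_0+o(1). \tag{A.10}
$$
By Step 2 and the resolvent identity,
$$
J'G_{jl}(\zeta)e_0=u+o(1),\qquad e_0'G_{jl}(\zeta)G_{jl}(\tilde\zeta)e_0=\frac{\tilde u_0-u_0}{\zeta-\tilde\zeta}+o(1).
$$
Condition on the columns other than $j$ and $l$, and integrate over $\gamma_j$ first. Up to $o(1)$, the conditional mean of $\ell_jm_j(\zeta)$ is $\ell_j\mathbf E[\rho_\zeta(z_j)a_j'u]$, and that of $m_j(\zeta)m_j(\tilde\zeta)$ is
$$
\mathbf E\Big[\rho_\zeta(z_j)\rho_{\tilde\zeta}(z_j)\Big\{(a_j'u)(a_j'\tilde u)-u'\tilde u+\frac{\tilde u_0-u_0}{\zeta-\tilde\zeta}\Big\}\Big].
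$$
Both expressions are nonrandom. Under the same conditioning, the leading terms in (A.10) for $j$ and for $l$ are independent. The summands for distinct indices thus have covariance $o(1)$, and each has bounded variance. Averaging over $j$ and applying (A.1) proves both limits. ∎

### A.4 Proof of Theorem 3.1

*Step 1: the limiting spectral measure.* By (A.5), the matrix-valued measure $\sum_k(J'v_k)(J'v_k)'\delta_{\hat\mu_k}$ converges weakly to a measure $\mathcal M$ with transform $H$. By Lemma A.1, $H$ extends meromorphically across $(\mu_*,\infty)$, where
$$
H(\psi(s))=(\psi(s)I-Q(s))^{-1}.
$$
On that interval, $\mathcal M$ therefore consists of atoms at $\mu_1,\dots,\mu_r$.

For $k\le n$, the kernel of $\psi(s_k)I-Q(s_k)$ is spanned by $d_k$. By (3.1), the vanishing eigenvalue has derivative
$$
1-d_k'\dot Q(s_k)d_k/\dot\psi(s_k)=1/\omega_k
$$
with respect to $\zeta=\psi(s)$. Hence
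$$
\mathcal M\{\mu_k\}=\omega_kd_kd_k'. \tag{A.11}
$$

There is no atom at $\mu_*$. Indeed, as $s\uparrow s_*$, each eigenvalue $\psi(s)-q_k(s)$ either stays away from zero or is at least a constant multiple of $s_*-s$, because $\dot Q(s_*)\succ0$. Since $\psi(s)-\mu_*=o(s_*-s)$, we get $(\zeta-\mu_*)H(\zeta)\to0$ as $\zeta\downarrow\mu_*$.

*Step 2: eigenvalues and in-sample fit.* Fix $\epsilon>0$. By Lemma A.1, with probability tending to one, every $\mu\ge\mu_*+\epsilon$ and every unit vector $v$ satisfy
$$
\|(\mu I-S)v\|\ge\tfrac\epsilon2\big(1-\|J'v\|^2\big)^{1/2}-C\|J'v\|. \tag{A.12}
$$
This follows by keeping only the last $T-K-1$ coordinates on the left.

Every eigenvalue above $\mu_*+\epsilon$ therefore has $\|J'v_k\|$ bounded away from zero. By Step 1, all such eigenvalues approach the atoms of $\mathcal M$, and each atom is approached by at least one eigenvalue.

Suppose that two eigenvalues approach $\mu_k$ for some $k\le n$. Choose a unit combination $v$ of their eigenvectors with $d_k'J'v=0$. Then (A.11) forces $J'v\to0$, while $\|(\mu_kI-S)v\|\to0$. This contradicts (A.12).

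Thus $\hat\mu_k\to\mu_k$ and $(J'v_k)(J'v_k)'\to\omega_kd_kd_k'$ for $k\le n$. For $n<k\le m$, the same count and the interlacing inequality $\hat\mu_k\ge\lambda_k(S_0)$ give $\hat\mu_k\to\mu_*$. In that case $J'v_k\to0$, because $\mathcal M\{\mu_*\}=0$. This proves (i) and (ii).

*Step 3: the coefficient vector.* Write
$$
\hat\beta=\frac{\|y\|}{\sqrt T}\sum_{k\le m}\frac{\xi_k}{\hat\mu_k},\qquad \xi_k=\frac{WX'v_kv_k'e_0}{\sqrt T}.
$$
For $k>n$, Step 2 gives $\|\xi_k\|\to0$. For $k\le n$, the eigenvalues other than $\hat\mu_k$ stay away from $\mu_k$. Hence, for fixed $\eta>0$,
$$
\big\|\xi_k\mp i\eta\,\beta(\mu_k\pm i\eta)\big\|\le C\eta+o_p(1).
$$
Apply (A.6) and (A.7) with $\zeta=\mu_k+i\eta$ and $\tilde\zeta=\mu_l-i\eta$, and then let $\eta\to0$. We have $\rho_\zeta(z)\to h_k/s_k$ uniformly, and (A.11) gives
$$
i\eta\,u\to\omega_kd_{k0}d_k,\qquad -i\eta\,\tilde u\to\omega_ld_{l0}d_l,\qquad \eta^2\,\frac{\tilde u_0-u_0}{\zeta-\tilde\zeta}\to1\{k=l\}\,\omega_kd_{k0}^2.
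$$
Since $s_k\mu_k=1+c\,\mathbf Eh_k$, the limit of $L'\xi_k/(\sqrt T\hat\mu_k)$ is the $k$-th term of $\pi$. Likewise, the limit of $\xi_k'\xi_l/(\hat\mu_k\hat\mu_l)$ is the $(k,l)$ term of $\tau$. Equation (2.3) completes the proof. ∎

### A.5 Proof of Corollary 3.1

Here
$$
h_s=\frac{s}{1-s}1\{|z|>\lambda\},\qquad Q(s)=\frac{D+\kappa I}{1-s},\qquad \psi(s)=\frac1s+\frac{\kappa}{1-s}.
$$
It follows that $(1-s_*)/s_*=\sqrt\kappa$ and $(1-s_k)/s_k=\theta_k$, which gives $r$, $d_k$ and $\mu_k$. Moreover,
$$
c\,\mathbf Eh_k=\frac{\kappa}{\theta_k},\qquad c\,\mathbf Eh_k^2=\frac{\kappa}{\theta_k^2},\qquad c\,\mathbf E[h_kh_l(a'd_k)(a'd_l)]=1\{k=l\}\,\frac{\theta_k+\kappa}{\theta_k^2}.
$$
Substitution in the definitions of $\omega_k$, $\pi$ and $\tau$ gives the result. ∎

### A.6 Proof of Theorem 3.2

Write $A=\{|z|>\lambda\}$. For $K=1$, the entries of $D$ are
$$
D_{00}=c\,\mathbf E[(z^2-1)1_A],\qquad D_{01}=c\sqrt{1-b^2}\,\mathbf E[\ell z1_A],\qquad D_{11}=c(1-b^2)\,\mathbf E[\ell^21_A].
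$$

*(i)* Changing the signs of the factor and the loadings if necessary, assume that $b>0$. The density of $|z|$ relative to that of $|g_0|$ is $x\mapsto\mathbf E[e^{-b^2\ell^2/2}\cosh(b\ell x)]$, which is strictly increasing. Therefore
$$
P(A)>2\bar\Phi(\lambda),\qquad \mathbf E[z^2-1\mid A]>\frac{\lambda\phi(\lambda)}{\bar\Phi(\lambda)}.
$$
At $\lambda=\lambda_*$, this gives
$$
\frac{\theta_1}{\sqrt\kappa}\ge\frac{D_{00}}{\sqrt\kappa}=\sqrt{cP(A)}\;\mathbf E[z^2-1\mid A]>\sqrt{c/c_*}\ge1,
$$
so $r\ge1$.

The conditional mean $\mathbf E[z1_A\mid\ell]$ has the sign of $\ell$, so $\mathbf E[\ell z1_A]>0$. If $b<1$, then $D_{01}>0$. In that case $\theta_1$ is simple and $d_1$ can be chosen with two positive coordinates. If $b=1$, then $D=\operatorname{diag}(D_{00},0)$ and $d_1=e_0$. Assumption 3 holds in both cases, and
$$
\pi=\frac{c\,\omega_1d_{10}}{\theta_1+\kappa}\Big(d_{10}\,\mathbf E[\ell z1_A]+d_{11}\sqrt{1-b^2}\,\mathbf E[\ell^21_A]\Big)>0.
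$$

*(ii)* Let $|\ell|\le\delta\le1$. Then $0\le D_{11}\le\delta^2\sqrt{c\kappa}$, and the Cauchy–Schwarz inequality gives $|D_{01}|\le\delta\sqrt{2c\kappa}$. Also $D_{00}\ge0$ by the density comparison above. Hence
$$
\theta_1/\sqrt\kappa\le D_{00}/\sqrt\kappa+3\delta\sqrt c.
$$
The ratio $D_{00}/\sqrt\kappa$ is at most $(c\,\mathbf E[(z^2-1)^21_A])^{1/2}$. This bound tends to zero as $\lambda\to\infty$, uniformly over $b$ and the laws of $\ell$ considered. On bounded ranges of $\lambda$, the ratio converges uniformly, as $\delta\to0$, to
$$
\big\{2c\lambda^2\phi(\lambda)^2/\bar\Phi(\lambda)\big\}^{1/2}\le\sqrt{c/c_*}<1.
$$
For small enough $\delta$, we therefore have $r=0$ for every $\lambda\ge0$, and Theorem 3.1 applies with empty sums. ∎

### A.7 Proof of Theorem 3.3

By the definitions of $Q$ and $\psi$, we have $r\ge1$ if and only if $c\,\mathbf E[h_{s_*}M_d(z)]>1$ for some unit vector $d$. Since $h_{s_*}\ge0$ and $c\,\mathbf Eh_{s_*}^2=1$, the Cauchy–Schwarz inequality proves necessity.

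Conversely, suppose that $c\,\mathbf E[M_d(z)_+^2]>1$. The function $M_d$ is continuous because $\ell$ is bounded. By monotone convergence, there is a $C\in(0,\sup M_d)$ such that $M=\min\{(M_d)_+,C\}$ satisfies $c\,\mathbf EM(z)^2>1$. Put
$$
h=\frac{M}{(c\,\mathbf EM(z)^2)^{1/2}},\qquad s=\max\frac h{1+h},\qquad w=\frac{h}{s(1+h)}.
$$
This $w$ is continuous, takes values in $[0,1]$, and equals one on the nonempty open set $\{M_d>C\}$. It has $h_s=h(z)$ and $c\,\mathbf Eh_s^2=1$, so $s=s_*$. Finally,
$$
c\,\mathbf E[h_sM_d(z)]\ge(c\,\mathbf EM(z)^2)^{1/2}>1.
$$
The last assertion of the theorem follows from Theorem 3.1 with $r=0$. ∎

### A.8 Proof of Proposition 3.4

For both choices of weights, $w_j=z_j^2(1+o_p(1))$ uniformly in $j$. With probability tending to one, the $m$ largest values of $z_j^2$ lie in $[\log N,3\log N]$. Their indices are independent of the $\gamma_j$, so the Gram matrix of the corresponding vectors $\gamma_j/\sqrt T$ tends to $I_m$. Hence
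$$
\hat\mu_m\ge\lambda_m(S_0)\ge(1-o_p(1))\log N,\qquad \|W\|=O_p(\log N).
$$
On the other hand,
$$
\|Se_0\|^2\le\frac{\|X\|^2}{T^2}\sum_jw_j^2z_j^2=O_p(1),
$$
so $|v_k'e_0|\le\|Se_0\|/\hat\mu_k=O_p(1/\log N)$ for $k\le m$. The $k$-th term of (2.2) has squared norm at most
$$
\frac{\|y\|^2}{T}\,(v_k'e_0)^2\,\frac{\|W\|}{\hat\mu_k}=O_p(1/\log^2N).
$$
Since $\|L\|/\sqrt T$ is bounded, (2.3) gives $R^2_{\rm out}\to0$. ∎
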